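\documentclass[reprint,prd,onecolumn,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact finite velocity response of pulsar timing arrays to ultralight vector dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsar timing arrays (PTAs) can detect the metric oscillations sourced by ultralight vector dark matter. The response is known at leading order in the dark matter speed $v$, and one finite velocity calculation has reported an enhancement by $1/v$. We obtain the response in closed form for all speeds, polarizations and pulsar distances, to first order in $G$. It is governed by a $3\times3$ matrix of norm at most $3$. A wave of density $\rho$ therefore produces a timing residual of at most $3(1+v)G\rho/(\pi^2f^3)$ at frequency $f$. This bound is attained, and it excludes the enhancement. For a Gaussian halo we derive the exact angular correlation and the exact joint characteristic function of the signals in all pulsars, and we bound the error of the nonrelativistic approximation uniformly in the distances. Distance errors much larger than the Compton wavelength remove the leading velocity dependence from the angular correlation, but not from the correlation between signal powers. We give the latter in closed form for isotropic nonrelativistic halos, and prove that it determines the longitudinal spectrum and both transverse spectra, up to exchange of the two helicities.
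\end{abstract}

\maketitle

\section{Introduction}

Pulsar timing arrays (PTAs) have found evidence for a gravitational wave background in the nanohertz band \cite{NG,EPTA,PPTA,CPTA}. The same data constrain ultralight dark matter \cite{Hu}. A bosonic field of mass $m\sim10^{-23}\,$eV has a stress tensor that oscillates at angular frequency $2m$, and the resulting metric perturbation shifts the pulse arrival times \cite{KR,Smarra,Afzal}.

For a vector field the shift depends on the direction of the pulsar. Neglecting spatial gradients, Nomura, Ito and Soda computed the timing residual for linear polarization \cite{NIS}. The angular correlation was obtained in Ref.~\cite{ONS}, and both results were extended to elliptical polarization in Ref.~\cite{NOT}. Zhu \cite{Zhu} kept the finite dark matter speed $v\sim10^{-3}$ and allowed independent longitudinal and transverse spectra. That study found a signal that depends on the pulsar distances and is dominated by the Newtonian potential, with an amplitude enhanced by $1/v$. Dror and Wei \cite{DW} used a gauge-invariant redshift, in which power counting places the Newtonian potential at the same order as the other perturbations. They derived the two-point function at leading order in $v$, for equipartition among the three polarizations. A general gauge-invariant treatment of the timing observable is given in Ref.~\cite{Lee}.

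The signal is also stochastic, with a coherence length comparable to the size of the array. Its spatial two-point function has been computed for spins 0 and 2 as well \cite{BDL,SWL}. Since the gravitational signal is quadratic in the field, it is not Gaussian. Foster et al.\ \cite{Foster} recently built the joint amplitude prior for a scalar field, with distance errors included through a numerical surrogate, and deferred the vector case. To our knowledge, neither the vector response at arbitrary speed nor its joint statistics across an array has been given.

In this paper we derive both. The main step is to evaluate the stress tensor of each pair of waves in the rest frame of that pair. The poles of the graviton propagator and of the line-of-sight integral then cancel, and a bounded $3\times3$ matrix remains. This gives the response with no expansion in $v$, a sharp bound on the residual, and an explicit error for the leading-order formulas. We then identify a finite velocity effect of order unity that survives realistic distance errors, and show what it determines.

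Section~\ref{II} solves for the metric perturbation. Section~\ref{III} treats the timing residuals, their angular correlation and their higher statistics. Section~\ref{IV} concludes. Two proofs and the comparison with Ref.~\cite{Zhu} are placed in the appendices. We set $\hbar=c=1$ and use the signature $(-,+,+,+)$. For a matrix, $\|\cdot\|$ is the operator norm.

\section{Spacetime fluctuations sourced by pairs of vector waves\label{II}}

As in Refs.~\cite{Zhu,DW}, we take a free field on a flat background, with
\begin{equation}
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12m^2A_\mu A^\mu~.
\end{equation}
The field equations are $\partial_\mu A^\mu=0$ and $(\Box-m^2)A_\mu=0$. We write their solution as
\begin{equation}
A^\mu=\sum_I\epsilon_I^\mu e^{ik_I\cdot x}+\text{c.c.}~,\qquad \epsilon_I=B(\bm v_I)\,(0,\bm a_I)~.\label{modes}
\end{equation}
Here $k_I=(\omega_I,\bm k_I)$, and $B(\bm v_I)$ is the pure boost with velocity $\bm v_I=\bm k_I/\omega_I$. The complex vector $\bm a_I$ is the amplitude of mode $I$ in its own rest frame. The mode is longitudinal if $\bm a_I$ is parallel to $\bm k_I$. The mean energy density is $\rho=2\sum_I\omega_I^2|\bm a_I|^2$. Throughout, $v\le1$ is an upper bound on the speeds $|\bm v_I|$. None of our bounds depends on the number of modes, so the sums may be read as integrals.

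In harmonic gauge, the linearized Einstein equations are
\begin{equation}
\Box h_{\mu\nu}=-16\pi G\,S_{\mu\nu}~,\qquad
S_{\mu\nu}\equiv T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T=F_{\mu\rho}F_\nu{}^\rho-\tfrac14\eta_{\mu\nu}F^2+m^2A_\mu A_\nu~.
\end{equation}
We study the sum-frequency part of the source, which gives the line near $2m$. The difference-frequency part is a separate signal \cite{KM,DW}. The sum-frequency part is $\sum_{I,J}S^{IJ}_{\mu\nu}e^{iK\cdot x}+\text{c.c.}$, where $S^{IJ}$ is symmetric and bilinear in the two modes. For each pair we define
\begin{equation}
K=k_I+k_J=(\Omega,\bm K)~,\qquad \bm V=\bm K/\Omega~,\qquad s=\Omega^2-\bm K^2~,\qquad w=\sqrt{1-4m^2/s}~.
\end{equation}
Thus $\bm V$ is the velocity of the pair, and $w$ is the speed of either mode in the rest frame of the pair. Since $4m^2\le s\le 4m^2/(1-v^2)$, we have $w\le v$. Also $|\bm V|\le v$, because $\bm V$ is a weighted mean of $\bm v_I$ and $\bm v_J$. Leaving out free gravitational waves, the pair produces the metric amplitude
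\begin{equation}
h^{IJ}_{\mu\nu}=-\frac{16\pi G}{s}\,S^{IJ}_{\mu\nu}~.\label{h}
\end{equation}

We now pass to the rest frame of the pair by the pure boost $B(\bm V)^{-1}$. There the momenta are $\omega_c(1,\pm w\hat z)$, with $\omega_c=\sqrt s/2$. The polarizations keep the form in Eq.~(\ref{modes}), with $\bm a_I$ and $\bm a_J$ replaced by $\bm b_1=O_I\bm a_I$ and $\bm b_2=O_J\bm a_J$. The real matrices $O_I$ and $O_J$ are the Wigner rotations of the boost, and they depend on the pair. Splitting $\bm b=\bm b_\perp+b_z\hat z$, the potential and the electric and magnetic fields of the two modes are
\begin{equation}
\bm A=\bm b_\perp+\frac{\omega_c}{m}b_z\hat z~,\qquad
\bm E=i(\omega_c\bm b_\perp+mb_z\hat z)~,\qquad
\bm B=\pm i\omega_cw\,\hat z\times\bm b_\perp~.
\end{equation}
We insert them in $S_{ij}=-E_iE_j-B_iB_j+\frac12\delta_{ij}(\bm E^2+\bm B^2)+m^2A_iA_j$. Let $P_{ij}=\delta_{ij}-\hat z_i\hat z_j$, and let round brackets denote the average over index order. With the identity
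$(\hat z\times\bm b_1)_{(i}(\hat z\times\bm b_2)_{j)}=(\bm b_{1\perp}\cdot\bm b_{2\perp})P_{ij}-b_{1\perp(i}b_{2\perp j)}$, we find
\begin{align}
S^{IJ}_{ij}={}&2\omega_c^2\,b_{1\perp(i}b_{2\perp j)}-(\bm b_{1\perp}\cdot\bm b_{2\perp})\left(\omega_c^2w^2P_{ij}+\tfrac12m^2\delta_{ij}\right)\nonumber\\
&+2m\omega_c\left(b_{2z}\,b_{1\perp(i}\hat z_{j)}+b_{1z}\,b_{2\perp(i}\hat z_{j)}\right)
+b_{1z}b_{2z}\left[(m^2+\omega_c^2)\hat z_i\hat z_j-\tfrac12m^2\delta_{ij}\right]~.
\end{align}
This is the familiar vertex joining two massive vectors to a graviton \cite{HLZ}, written in the center-of-mass frame.

Pulsar timing involves only the contraction with one spatial unit vector $\hat e$. Choosing axes so that $\hat e=(\sin\theta,0,\cos\theta)$ and using $m^2=\omega_c^2(1-w^2)$, we obtain
\begin{equation}
\hat e^i\hat e^jS^{IJ}_{ij}=\frac s8\,\bm b_1^{\mathsf T}W\bm b_2~,\qquad
W=\begin{pmatrix}
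1-(2-w^2)\cos2\theta&0&2\sqrt{1-w^2}\sin2\theta\\
0&-1+w^2\cos2\theta&0\\
2\sqrt{1-w^2}\sin2\theta&0&1+(2-w^2)\cos2\theta
\end{pmatrix}.\label{W}
\end{equation}
The eigenvalues of $W$ are
\begin{equation}
-1+w^2\cos2\theta~,\qquad 1\pm\sqrt{4(1-w^2)+w^4\cos^22\theta}~.
\end{equation}
The square root is at most $2-w^2$, and $1+w^2\le3-w^2$. Therefore
\begin{equation}
\|W\|\le3-w^2~.\label{normW}
\end{equation}
At $w=0$ the matrix reduces to
\begin{equation}
M(\hat e)\equiv4\hat e\hat e^{\mathsf T}-\mathbb I~,
\end{equation}
with eigenvalues $3,-1,-1$. For comparison, a scalar field has $S_{\mu\nu}=\partial_\mu\varphi\partial_\nu\varphi+\frac12\eta_{\mu\nu}m^2\varphi^2$, and the same steps give the number $1+w^2\cos2\theta$ in place of $W$.

\section{Pulsar timing array observables\label{III}}

The Earth and the pulsar fall freely. We take their unperturbed positions to be $\bm 0$ and $L\hat n$. In synchronous gauge they stay at these coordinates, and the redshift is \cite{Det}
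\begin{equation}
z(t)=\frac12\hat n^i\hat n^j\int_0^L\dd y\,(\partial_th_{ij})(t-y,y\hat n)~.
\end{equation}
For one pair of modes, set
\begin{equation}
\beta=\bm V\cdot\hat n~,\qquad e^\mu=(\beta,\hat n)~,\qquad \mathcal K=1-e^{i\Omega(1+\beta)L}~.
\end{equation}
Since $K_\mu e^\mu=0$, the quantity $e^\mu e^\nu h_{\mu\nu}$ is gauge invariant. In synchronous gauge it equals $\hat n^i\hat n^jh_{ij}$. The line-of-sight integral therefore gives, in any gauge,
\begin{equation}
z^{IJ}=\frac{e^\mu e^\nu h^{IJ}_{\mu\nu}}{2(1+\beta)}\,\mathcal K\,e^{-i\Omega t}~.\label{zinv}
\end{equation}
In the rest frame of the pair, $e^\mu$ is purely spatial and has squared length $1-\beta^2$. Its direction is
\begin{equation}
\hat e=\frac{\hat n_\perp+\sqrt{1-V^2}\,\hat n_\parallel}{\sqrt{1-\beta^2}}~,\label{ehat}
\end{equation}
where the components of $\hat n$ refer to $\bm V$. Now substitute Eqs.~(\ref{h}) and (\ref{W}) into Eq.~(\ref{zinv}). The factor $s$ cancels the propagator, and $1-\beta^2$ cancels the denominator $1+\beta$. We arrive at our main result,
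\begin{equation}
z(t)=-2\pi G\,\mathrm{Re}\sum_{I,J}\bm a_I^{\mathsf T}\mathcal W_{IJ}\bm a_J\;\mathcal K\,e^{-i\Omega t}~,\qquad
\mathcal W_{IJ}=(1-\beta)\,O_I^{\mathsf T}WO_J~.\label{main}
\end{equation}
No expansion in $v$ or in $1/(mL)$ has been made. By Eq.~(\ref{normW}),
\begin{equation}
\|\mathcal W_{IJ}\|\le(1+|\beta|)(3-w^2)\le3(1+v)~.\label{normK}
\end{equation}
The response is thus bounded for every pair of momenta, including $\bm K\to0$ and ultrarelativistic pairs.

\subsection{Timing residuals}

Consider first a single wave with velocity $\bm v$ and amplitude $\bm a=|\bm a|\hat a$. Then $w=0$, $O_I=\mathbb I$, $\bm V=\bm v$ and $\rho=2\omega^2|\bm a|^2$. The residual $R=\int z\,\dd t$ oscillates at frequency $f=\omega/\pi$, with the exact amplitude
\begin{equation}
\mathcal R=\frac{G\rho}{\pi^2f^3}\,(1-\bm v\cdot\hat n)\,\big|4(\hat a\cdot\hat e)^2-\hat a\cdot\hat a\big|\;\big|\sin[\pi fL(1+\bm v\cdot\hat n)]\big|~.\label{R}
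\end{equation}
The dot products carry no complex conjugation. It follows that
\begin{equation}
\mathcal R\le\frac{3(1+v)\,G\rho}{\pi^2f^3}~.\label{Rbound}
\end{equation}
Equality holds when $\bm v=-v\hat n$, the polarization is linear and along $\hat n$, and the sine is $\pm1$. For $\rho=0.3\,\mathrm{GeV/cm^3}$ and $m=10^{-23}\,$eV, the bound is about $100\,$ns. At $v=0$, Eq.~(\ref{R}) agrees with Refs.~\cite{NIS,NOT}. The amplitude in Ref.~\cite{Zhu} exceeds the bound by a factor of order $1/v$. Appendix~\ref{appC} traces the difference to the motion of the Earth and the pulsar.

A virialized halo contains many waves. We let the $\bm a_I$ be independent circular complex Gaussian vectors, with
\begin{equation}
\langle\bm a_I\bm a_I^\dagger\rangle=\mathcal A^2\,\Pi_I~,\qquad\sum_I\tr\Pi_I=1~.
\end{equation}
The positive semidefinite matrices $\Pi_I$ are arbitrary, so any velocity distribution and any polarization are allowed. The signal scale $z_0\equiv2\pi G\mathcal A^2$ lies between $(1-v^2)\pi G\rho/m^2$ and $\pi G\rho/m^2$, where $\rho$ is now the ensemble mean. For pulsar A, Eq.~(\ref{main}) becomes
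\begin{equation}
z_{\rm A}=-z_0\,\mathrm{Re}\,Z_{\rm A}~,\qquad Z_{\rm A}=Y_{\rm A}(x_0)-Y_{\rm A}(x_{\rm A})~,\qquad
Y_{\rm A}(x)=\frac1{\mathcal A^2}\sum_{I,J}\bm a_I^{\mathsf T}\mathcal W^{\rm A}_{IJ}\bm a_J\,e^{iK\cdot x}~.
\end{equation}
The events $x_0=(t,\bm 0)$ and $x_{\rm A}=(t-L_{\rm A},L_{\rm A}\hat n_{\rm A})$ give the Earth term and the pulsar term. For $v\ll1$ and an observing span much shorter than $1/(mv^2)$, $Z_{\rm A}\propto e^{-2imt}$. The array then measures one complex amplitude per pulsar.

For any kernel with $\mathcal N_{JI}=\mathcal N_{IJ}^{\mathsf T}$, Wick's theorem gives
\begin{equation}
\Big\langle\Big|\frac1{\mathcal A^2}\sum_{I,J}\bm a_I^{\mathsf T}\mathcal N_{IJ}\bm a_J\Big|^2\Big\rangle
=2\sum_{I,J}\tr\big(\mathcal N_{IJ}\Pi_J\mathcal N_{IJ}^\dagger\Pi_I^{\mathsf T}\big)\le2\sup_{I,J}\|\mathcal N_{IJ}\|^2~.\label{wick}
\end{equation}
With Eq.~(\ref{normK}) and $|\mathcal K|\le2$, every Gaussian halo therefore obeys
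\begin{equation}
\langle z_{\rm A}^2\rangle^{1/2}\le6(1+v)\,z_0~.
\end{equation}
The wave that saturates Eq.~(\ref{Rbound}), given a Gaussian amplitude, saturates this bound too.

The same estimate controls the nonrelativistic approximation. Write $M_{\rm A}=M(\hat n_{\rm A})$ and define
\begin{equation}
\bm X(x)=\frac{\sqrt3}{\mathcal A}\sum_I\bm a_Ie^{ik_I\cdot x}~,\qquad Q_{\rm A}(x)=\tfrac13\bm X^{\mathsf T}(x)M_{\rm A}\bm X(x)~.
\end{equation}
The local expression $Q_{\rm A}$ is the one found in Ref.~\cite{NOT} by dropping gradients. Appendix~\ref{appA} shows that $\|O_I^{\mathsf T}WO_J-M(\hat n)\|\le6v^2$ for $v\le1/2$. Hence $\|\mathcal W^{\rm A}_{IJ}-M_{\rm A}\|\le3v+6v^2$, and
\begin{equation}
\big\langle|Y_{\rm A}(x)-Q_{\rm A}(x)|^2\big\rangle^{1/2}\le\sqrt2\,(3v+6v^2)\label{err}
\end{equation}
at every $x$. The error does not grow with the pulsar distance. For speeds below $900\,$km/s it is at most $0.013$, on a quantity of order one. The whole first-order correction is the factor $1-\beta$, so that $Y_{\rm A}=[1+(i/2m)\hat n_{\rm A}\cdot\nabla]Q_{\rm A}+\mathcal O(v^2)$.

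\subsection{Angular correlation}

Since $\langle Z_{\rm A}Z_{\rm B}\rangle=0$, the equal-time correlation is $\langle z_{\rm A}z_{\rm B}\rangle=\frac12z_0^2\,\mathrm{Re}\,\Gamma_{\rm AB}$, with the exact overlap reduction function
\begin{equation}
\Gamma_{\rm AB}\equiv\langle Z_{\rm A}Z_{\rm B}^*\rangle
=2\sum_{I,J}\tr\big[\mathcal W^{\rm A}_{IJ}\Pi_J(\mathcal W^{\rm B}_{IJ})^{\mathsf T}\Pi_I^{\mathsf T}\big]\,\mathcal K_{\rm A}\mathcal K_{\rm B}^*~.\label{Gam}
\end{equation}
We evaluate it in two cases, writing $c=\hat n_{\rm A}\cdot\hat n_{\rm B}$.

The first case is an unpolarized Maxwell--J\"uttner halo, the relativistic form of the standard halo model. With four-velocity $U$ and temperature $\Theta$, it has $\Pi\propto\mathbb I\,e^{k\cdot U/\Theta}\dd^3k/\omega$. The Wigner rotations drop out of the trace. The weight of a pair is proportional to $w\,e^{K\cdot U/\Theta}\,\dd^4K\,\dd^2\hat z$, so the axis $\hat z$ is uniformly distributed at fixed $K$. Because $W$ is quadratic in $\hat e$, the average of $\tr[W(\hat e_{\rm A})W(\hat e_{\rm B})]$ over $\hat z$ has the form $\sigma_0+\sigma_2P_2(\hat e_{\rm A}\cdot\hat e_{\rm B})$.

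Two conditions fix the coefficients. The mean of $W$ over $\hat e$ is $\frac13\mathrm{diag}(1-w^2,1-w^2,1+w^2)$, and $\sigma_0$ is the trace of its square. The sum $\sigma_0+\sigma_2$ is the angular mean of
$\tr W^2=11-8w^2-2w^2\cos2\theta+3w^4\cos^22\theta$. The means of $\cos2\theta$ and $\cos^22\theta$ are $-1/3$ and $7/15$. We obtain
\begin{gather}
\Gamma_{\rm AB}=\frac29\Big\langle(1-\beta_{\rm A})(1-\beta_{\rm B})\Big[\sigma_0+\sigma_2P_2\Big(\frac{c-\beta_{\rm A}\beta_{\rm B}}{\sqrt{(1-\beta_{\rm A}^2)(1-\beta_{\rm B}^2)}}\Big)\Big]\mathcal K_{\rm A}\mathcal K_{\rm B}^*\Big\rangle_K~,\label{MJ}\\
\sigma_0=\tfrac19(3-2w^2+3w^4)~,\qquad\sigma_2=\tfrac{16}{45}(30-20w^2+3w^4)~.
\end{gather}
The average has weight $w\,e^{K\cdot U/\Theta}\dd^4K$ on $s\ge4m^2$, $\Omega>0$. Equation~(\ref{MJ}) holds for all temperatures, bulk velocities and distances.

There is an independent check on $W$. In terms of $y=m^2/s$, we have $\sigma_0\propto1-4y+12y^2$ and $\sigma_2\propto13+56y+48y^2$. These are the known factors in the decay of a radion and of a massive graviton into two massive vectors \cite{FDR}. A related decomposition into spins 0 and 2 was applied to vacuum stress fluctuations in pulsar timing in Ref.~\cite{AKN}.

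The second case is a halo that is isotropic but has arbitrary spectra $p_0(k)$, $p_+(k)$ and $p_-(k)$ for helicities $0$ and $\pm1$. We set $p=p_0+p_++p_-$, with $\int p\,\dd k=1$, and $p_D=p_0-\frac12(p_++p_-)$. The polarization projectors are $\hat k_i\hat k_j$ and $\frac12(\delta_{ij}-\hat k_i\hat k_j\mp i\varepsilon_{ijl}\hat k_l)$. The angular means of $\hat k_ie^{i\bm k\cdot\bm r}$ and $\hat k_i\hat k_je^{i\bm k\cdot\bm r}$ are $ij_1\hat r_i$ and $\frac13(j_0+j_2)\delta_{ij}-j_2\hat r_i\hat r_j$. For $x-x'=(\tau,\bm r)$, the field covariance then takes the standard isotropic form
\begin{equation}
C_{ij}\equiv\langle X_i(x)X_j^*(x')\rangle=g_\perp(\delta_{ij}-\hat r_i\hat r_j)+g_\parallel\hat r_i\hat r_j+g_\times\varepsilon_{ijl}\hat r_l~,
\end{equation}
where
\begin{equation}
\begin{pmatrix}g_\perp\\g_\parallel\\g_\times\end{pmatrix}
=\int\dd k\,e^{-i\omega\tau}\begin{pmatrix}p\,j_0(kr)+p_D\,j_2(kr)\\p\,j_0(kr)-2p_D\,j_2(kr)\\\frac32(p_+-p_-)\,j_1(kr)\end{pmatrix}.\label{g}
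\end{equation}
Wick's theorem gives $\langle Q_{\rm A}(x)Q_{\rm B}^*(x')\rangle=\frac29\gamma(x,x')$, with $\gamma=\tr(M_{\rm A}CM_{\rm B}C^{\mathsf T})$. By Eq.~(\ref{err}),
\begin{equation}
\Gamma_{\rm AB}=\tfrac29\big[\gamma(x_0,x_0)-\gamma(x_0,x_{\rm B})-\gamma(x_{\rm A},x_0)+\gamma(x_{\rm A},x_{\rm B})\big]+\mathcal O(v)~.\label{Giso}
\end{equation}
In every term $\hat r$ lies in the plane of $\hat n_{\rm A}$ and $\hat n_{\rm B}$. Hence, with $c_{\rm A}=\hat n_{\rm A}\cdot\hat r$ and $c_{\rm B}=\hat n_{\rm B}\cdot\hat r$,
\begin{equation}
\mu\equiv\hat n_{\rm A}^{\mathsf T}C\hat n_{\rm B}=g_\perp c+(g_\parallel-g_\perp)c_{\rm A}c_{\rm B}~.
\end{equation}
We also have $CC^{\mathsf T}=C^{\mathsf T}C=u(\mathbb I-\hat r\hat r^{\mathsf T})+g_\parallel^2\hat r\hat r^{\mathsf T}$, where $u=g_\perp^2+g_\times^2$. Expanding $M_{\rm A}$ and $M_{\rm B}$ in the trace gives
\begin{equation}
\gamma=16\mu^2-6u+g_\parallel^2+4(u-g_\parallel^2)(c_{\rm A}^2+c_{\rm B}^2)~.\label{gamma}
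\end{equation}

Under equipartition, $g_\perp=g_\parallel\equiv g$ and $g_\times=0$, so $\gamma=(16c^2-5)g^2$. This is the case treated in Ref.~\cite{DW}. The ensemble of Ref.~\cite{Zhu} has $p_+=p_-$ and all spectra proportional to $\delta(k-k_*)$, so for it Eq.~(\ref{Giso}) is an elementary function. The polarization matters at order unity. At $k_*r=\pi$, for example, equipartition gives $C=0$. A purely longitudinal field gives $|g_\perp|=3/\pi^2$ and $|g_\parallel|=6/\pi^2$.

Most of this structure is hidden by distance errors, as noted for the leading-order signal in Refs.~\cite{BDL,NOT}. The exact response makes the statement quantitative. Let the distances have independent Gaussian errors of width $\Delta\ll L$, and let a bar denote the average over them. Each mode has $\omega+\bm k\cdot\hat n\ge m\sqrt{(1-v)/(1+v)}$, so
\begin{equation}
\Big|\overline{e^{i\Omega(1+\beta)L}}\Big|\le\delta\equiv\exp\Big[-2m^2\Delta^2\,\frac{1-v}{1+v}\Big]~.\label{delta}
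\end{equation}
By Eq.~(\ref{wick}), $\overline{Y_{\rm A}(x_{\rm A})}$ has root mean square at most $3\sqrt2(1+v)\delta$. For $m=10^{-23}\,$eV and $\Delta=10\,$pc, $\delta<10^{-200}$. Only the Earth terms then correlate between different pulsars, and every isotropic halo gives
\begin{equation}
\overline{\Gamma_{\rm AB}}=\tfrac29(16c^2-5)(1+\delta_{\rm AB})+\mathcal O(v)+\mathcal O(\delta)~.\label{blind}
\end{equation}
The leading term contains neither the speeds nor the polarization fractions.

\subsection{Amplitude distribution and power correlation}

The information missing from Eq.~(\ref{blind}) is carried by higher statistics. Write $\bm a_I=\mathcal A\,\Pi_I^{1/2}\bm\zeta_I$, where the components of $\zeta$ are independent circular Gaussians of unit variance. At $t=0$, Eq.~(\ref{main}) gives
\begin{equation}
Z_{\rm A}=\zeta^{\mathsf T}N_{\rm A}\zeta~,\qquad(N_{\rm A})_{IJ}=(\Pi_I^{1/2})^{\mathsf T}\,\mathcal W^{\rm A}_{IJ}\,\Pi_J^{1/2}\,\mathcal K_{\rm A}~.
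\end{equation}
We use the classical diagonalization of Gaussian quadratic forms \cite{Turin}. For complex numbers $\lambda_{\rm A}$, the matrix $N=\sum_{\rm A}\lambda_{\rm A}N_{\rm A}$ is complex symmetric. By the Takagi factorization \cite{HJ}, a unitary change of $\zeta$ brings $\zeta^{\mathsf T}N\zeta$ to the form $\sum_j\nu_j\zeta_j^2$, where the $\nu_j$ are the singular values of $N$. The real and imaginary parts of $\zeta_j$ have variance $1/2$, so $\langle e^{i\nu\,\mathrm{Re}\,\zeta_j^2}\rangle=(1-i\nu)^{-1/2}(1+i\nu)^{-1/2}$. Therefore
\begin{equation}
\chi(\lambda)\equiv\Big\langle\exp\Big(i\,\mathrm{Re}\sum_{\rm A}\lambda_{\rm A}Z_{\rm A}\Big)\Big\rangle=\det(\mathbb I+N^\dagger N)^{-1/2}~.\label{chi}
\end{equation}
This fixes the joint distribution of the signals in all pulsars, at all speeds. Equation~(\ref{wick}) bounds $\tr N^\dagger N$, so the determinant has a finite continuum limit.

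For $v\ll1$ and $n$ pulsars, the determinant reduces to one of size $3(n+1)$. Let $\mathsf C$ be the covariance matrix of $(\bm X(x_0),\bm X(x_1),\dots,\bm X(x_n))$. Replacing $Y_{\rm A}$ by $Q_{\rm A}$ in the derivation gives
\begin{equation}
\chi\simeq\det\big(\mathbb I+\Lambda\mathsf C\Lambda^\dagger\mathsf C^{\mathsf T}\big)^{-1/2}~,\qquad
\Lambda=\tfrac13\,\mathrm{diag}\Big(\sum_{\rm A}\lambda_{\rm A}M_{\rm A},\,-\lambda_1M_1,\dots,-\lambda_nM_n\Big)~.\label{chiloc}
\end{equation}
By Eq.~(\ref{err}), the error is at most $2\sqrt2(3v+6v^2)\sum_{\rm A}|\lambda_{\rm A}|$. Moments are controlled as well. A form $Y=\sum_j\nu_j\zeta_j^2$ has $\langle|Y|^2\rangle=2\sum\nu_j^2$ and
\begin{equation}
\langle|Y|^4\rangle=8\Big(\sum\nu_j^2\Big)^2+16\sum\nu_j^4\le6\langle|Y|^2\rangle^2~.\label{four}
\end{equation}
By H\"older's inequality, replacing $Y_{\rm A}$ by $Q_{\rm A}$ changes any fourth moment by $\mathcal O(v)$, uniformly in the distances.

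From here on the halo is isotropic, so $\langle\bm X\bm X^\dagger\rangle=\mathbb I$ at each point. A single Earth or pulsar term $Q$ has singular values $1,\frac13,\frac13$. Its characteristic function is
\begin{equation}
\frac1{(1+|\lambda|^2)^{1/2}(1+|\lambda|^2/9)}=\int_0^1\frac{\dd y}{(1+b^2|\lambda|^2)^{3/2}}~,\qquad b=\tfrac13\sqrt{1+8y^2}~.
\end{equation}
The integrand is the two-dimensional Fourier transform of $e^{-|Q|/b}/(2\pi b^2)$. The phase of $Q$ is thus uniform, and $q=|Q|$ has the density
\begin{equation}
P(q)=\int_0^1\dd y\,\frac q{b^2}\,e^{-q/b}~.\label{pdf}
\end{equation}
This replaces the density $e^{-q}$ of the scalar case.

An array sees only one value of $\bm X$ at the Earth. For that value, the Earth-term correlation averaged over pulsar pairs was found in Ref.~\cite{NOT}. In our notation it is
\begin{equation}
\Gamma^{\rm obs}(c)=\frac{|\bm X|^4}{9}\Big[\frac{\eta^2}9+\frac{32}{45}(3-\eta^2)P_2(c)\Big]~,\qquad\eta=\frac{|\bm X\cdot\bm X|}{|\bm X|^2}~.
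\end{equation}
Its distribution follows from the statistics of a random vector wave, which are discussed in Refs.~\cite{BD,Amaral}. The variable $|\bm X|^2$ has a gamma distribution of shape 3 and is independent of $\eta$. The form $\bm X\cdot\bm X$ has characteristic function $(1+|\lambda|^2)^{-3/2}$, so its modulus has a gamma distribution of shape 2. Dividing their moments gives $\langle\eta^j\rangle=2/(2+j)$. Hence $\eta^2$ is uniform on $[0,1]$.

The sky root mean square of the Earth term is $\frac13|\bm X|^2\sqrt{(32-9\eta^2)/15}$. The fifth percentile of $|\bm X|^2$ is $0.818$. The level exceeded in 95\% of realizations therefore lies between $0.337$ and $0.399$. For a scalar field of the same mass and density it is $-\ln0.95=0.0513$. At this confidence, which is the one relevant to upper limits \cite{Centers}, the vector Earth term is larger by a factor between $6.5$ and $7.8$.

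We now compute the correlation between the signal powers of two different pulsars,
\begin{equation}
\mathcal C_{\rm AB}=\overline{\langle|Z_{\rm A}|^2|Z_{\rm B}|^2\rangle}-\overline{\langle|Z_{\rm A}|^2\rangle}\;\overline{\langle|Z_{\rm B}|^2\rangle}~.
\end{equation}
The two distance errors are independent, so we may average over them first. In $\overline{|Z_{\rm A}|^2}$, the interference between the Earth and pulsar terms contributes only $\mathcal O(\delta)$, by Eqs.~(\ref{delta}) and (\ref{four}). What remains is $|Y_{\rm A}(x_0)|^2+\overline{|Y_{\rm A}(x_{\rm A})|^2}$. This gives
\begin{equation}
\mathcal C_{\rm AB}=\frac1{81}\,\overline{\big[F(x_0,x_0)+F(x_0,x_{\rm B})+F(x_{\rm A},x_0)+F(x_{\rm A},x_{\rm B})\big]}+\mathcal O(v)+\mathcal O(\delta)~,\label{CAB}
\end{equation}
where $F(x,x')$ is the covariance of $|\bm X^{\mathsf T}M_{\rm A}\bm X|^2$ at $x$ and $|\bm X^{\mathsf T}M_{\rm B}\bm X|^2$ at $x'$. To evaluate it, we use the Wick expansion
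\begin{equation}
|\bm X^{\mathsf T}M\bm X|^2=\;:\!|\bm X^{\mathsf T}M\bm X|^2\!:\;+\;4:\!\bm X^\dagger M^2\bm X\!:\;+\;2\tr M^2~.
\end{equation}
Terms of different degree are uncorrelated. The quartic terms contribute $|2\gamma|^2$, and the quadratic terms contribute $16\tr(M_{\rm A}^2CM_{\rm B}^2C^\dagger)$. With $M_{\rm A}^2=\mathbb I+8\hat n_{\rm A}\hat n_{\rm A}^{\mathsf T}$ and $\tilde u=|g_\perp|^2+|g_\times|^2$, the trace is evaluated as before, and
\begin{equation}
F=16\Big[64|\mu|^2+18\tilde u+|g_\parallel|^2+8(|g_\parallel|^2-\tilde u)(c_{\rm A}^2+c_{\rm B}^2)\Big]+4|\gamma|^2~.\label{F}
\end{equation}
Under equipartition this becomes
\begin{equation}
F=16(19+64c^2)\,|g|^2+4(16c^2-5)^2\,|g|^4~.\label{Feq}
\end{equation}
For a Maxwellian of dispersion $v_0$, $|g|^2=e^{-r^2/\ell^2}$ at leading order, where $\ell=1/(mv_0)$ is about $1\,$kpc at $m=10^{-23}\,$eV.

Equation~(\ref{F}) is unchanged when $C$ is multiplied by a phase. It therefore contains no factor $e^{2imL}$, and the distances need to be known only to a fraction of $\ell$, rather than of $1/m$. For the same reason, a bulk motion of the halo does not affect it at leading order. A Gaussian signal with the same two-point function at fixed distances would give only the last term. In Eq.~(\ref{Feq}) the first term is larger by a factor of at least $2.7/|g|^2$ at every angle, and it decays more slowly with separation.

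The power correlation retains all that a pulsar pair can reveal about an isotropic halo. Suppose that the spectra have bounded support and no weight at $k=0$. Take the limit $v\to0$ at fixed $mvr$, with $1/m\ll\Delta\ll1/(mv)$. Then $\mathcal C_{\rm AB}$, as a function of the two pulsar positions, determines $p_0(k)$, $p_+(k)$ and $p_-(k)$, up to the overall exchange $p_+\leftrightarrow p_-$. The proof is in Appendix~\ref{appB}. No statistic of two pulsars can remove this ambiguity. Reflection in the plane through the Earth and the two pulsars leaves their signals unchanged and exchanges the helicities.

\section{Discussions and conclusions\label{IV}}

We have solved the PTA response to the sum-frequency mode of a free massive vector field at arbitrary speed. The solution, Eq.~(\ref{main}), has a bounded kernel and gives the sharp limit in Eq.~(\ref{Rbound}). The absence of a $1/v$ enhancement at small speed was already implied by the power counting of Ref.~\cite{DW}. Here it follows from an exact formula, which also covers relativistic waves and supplies the error bound in Eq.~(\ref{err}).

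For Galactic dark matter the corrections to the local kernel are small. The finite velocity acts at order unity through the coherence of the field. Distance errors hide this effect in the angular correlation, but it survives in the power correlation, Eqs.~(\ref{CAB}) and (\ref{F}), which also distinguishes longitudinal from transverse waves. That amplitude correlations outlast the pulsar phases is the basis of the scalar analysis in Ref.~\cite{Foster}. Equations~(\ref{chi}), (\ref{chiloc}) and (\ref{pdf}) give the corresponding vector statistics analytically.

Our results are first order in $G$. They assume a free field on a flat background, and they neglect the unperturbed motion of the pulsars relative to the Earth. The Galactic potential and the density gradient across the array are not included. The recovery of the spectra is a statement about ensemble averages. A real array samples a finite number of coherence patches and contains noise, and we have not estimated its sensitivity to $\mathcal C_{\rm AB}$.

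\appendix

\section{Error of the nonrelativistic kernel\label{appA}}

Let $\vartheta=v/(1+\sqrt{1-v^2})$. We compare $O_I^{\mathsf T}WO_J$ with $M(\hat n)$ in three steps.

First, Eq.~(\ref{W}) shows that $W-M(\hat e)$ has diagonal entries $w^2\cos2\theta\,(1,1,-1)$. Its only other entries are the $xz$ and $zx$ ones, equal to $-2(1-\sqrt{1-w^2})\sin2\theta$. Since $w^2\le2(1-\sqrt{1-w^2})$ and $w\le v$,
\begin{equation}
\|W-M(\hat e)\|\le2\big(1-\sqrt{1-v^2}\big)=2v\vartheta~.
\end{equation}

Second, let $\alpha$ be the angle between $\hat n$ and $\bm V$, and set $y=\sqrt{1-V^2}$. From Eq.~(\ref{ehat}) and the Cauchy--Schwarz inequality,
\begin{equation}
|\hat e\times\hat n|=\frac{(1-y)\,|\sin\alpha\cos\alpha|}{\sqrt{\sin^2\alpha+y^2\cos^2\alpha}}\le\frac{1-y}{1+y}\le\vartheta^2~.
\end{equation}
Hence $\|M(\hat e)-M(\hat n)\|=4|\hat e\times\hat n|\le4\vartheta^2$.

Third, $O_I$ is the rotation in the product of two boosts with speeds at most $v$. For boosts of rapidities $\xi_1$ and $\xi_2$ at relative angle $\phi$, half the Wigner angle is, up to sign, the argument of $1+\tanh(\xi_1/2)\tanh(\xi_2/2)e^{i\phi}$. Each hyperbolic tangent is at most $\vartheta$, so the sine of this half angle is at most $\vartheta^2$. Thus $\|O_I-\mathbb I\|\le2\vartheta^2$, and likewise for $O_J$. With $\|W\|\le3$, we get $\|O_I^{\mathsf T}WO_J-W\|\le12\vartheta^2$.

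For $v\le1/2$ we have $\vartheta\le0.536\,v$. Adding the three estimates gives
\begin{equation}
\|O_I^{\mathsf T}WO_J-M(\hat n)\|\le16\vartheta^2+2v\vartheta\le6v^2~.
\end{equation}

\section{Recovering the spectra from the power correlation\label{appB}}

In the limit stated in Sec.~\ref{III}, the bar in Eq.~(\ref{CAB}) can be dropped. The retarded times of any two of the events differ by at most their separation $r$, so $(\omega-m)\tau\to0$. The common phase $e^{-im\tau}$ cancels in $F$. We may therefore treat $g_\perp$, $g_\parallel$ and $g_\times$ as real functions of $r$, with $\tilde u=u$. They vanish as $r\to\infty$, because there is no weight at $k=0$. Since $\bm X$ has unit covariance, $\|C\|\le1$, and so $u\le1$ and $g_\parallel^2\le1$.

The term $F(x_0,x_0)$ is the same for all isotropic halos. Sending $L_{\rm B}\to\infty$ at fixed $L_{\rm A}=r$ and fixed $c$ then isolates $F(x_{\rm A},x_0)$. In this term $c_{\rm A}=1$, $c_{\rm B}=c$ and $\mu=g_\parallel c$. Equations~(\ref{gamma}) and (\ref{F}) give
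\begin{equation}
F(x_{\rm A},x_0)=16\big[(72g_\parallel^2-8u)c^2+9g_\parallel^2+10u\big]+4\big[4(3g_\parallel^2+u)c^2-3g_\parallel^2-2u\big]^2~.
\end{equation}
The coefficient of $c^4$ determines the nonnegative number $D=3g_\parallel^2+u$. The value of the polynomial at $c=1$ is $16(75g_\parallel^2+2D)+4(3g_\parallel^2+2D)^2$, which is strictly increasing in $g_\parallel^2$. Thus $g_\parallel^2$ and $u$ are known for every $r$.

The first three terms of Eq.~(\ref{CAB}) are now known for all positions, and hence so is $F(x_{\rm A},x_{\rm B})$. Place the pulsars a distance $r$ apart, with a right angle at A. Then $c_{\rm A}=0$, $c>0$ and $\mu=g_\perp c$. The only unknown in $F$ is $\mu^2$. Equation~(\ref{gamma}) is linear in $c_{\rm B}^2\in[0,1]$, so
\begin{equation}
\gamma\ge\min\big(-6u+g_\parallel^2,\,-2u-3g_\parallel^2\big)\ge-6~,\qquad
\frac{\partial F}{\partial\mu^2}=1024+128\gamma>0~.
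\end{equation}
Therefore $g_\perp^2$ is determined, and so is $g_\times^2=u-g_\perp^2$.

The spectra have bounded support, so the three functions are analytic in $r$. An analytic function is fixed by its square up to one overall sign. The values $g_\perp(0)=g_\parallel(0)=1$ fix two of the signs, and that of $g_\times$ remains free.

By Eq.~(\ref{g}), the Taylor coefficients of $2g_\perp+g_\parallel$, $g_\perp-g_\parallel$ and $g_\times$ give all even moments of $p$, $k^2p_D$ and $\pm k(p_+-p_-)$, respectively. Polynomials in $k^2$ are dense in the continuous functions on a bounded interval of $k\ge0$, so these three measures are determined. With no weight at $k=0$, they give $p$, $p_D$ and $\pm(p_+-p_-)$. This proves the claim.

\section{Distinctions from the earlier finite velocity calculation\label{appC}}

In Newtonian gauge, write $g_{00}=-(1+2\Phi)$ and consider a component $\Phi\propto e^{iK\cdot x}$. Let $\Delta\Phi$ be its value at reception minus its value at emission. The integral of $\partial_t\Phi$ along the ray is $\Delta\Phi/(1+\beta)$. Observers held at fixed coordinates therefore measure
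\begin{equation}
z_{\rm fixed}=\Delta\Phi-\int\partial_t\Phi\,\dd t=\frac{\beta}{1+\beta}\,\Delta\Phi~.
\end{equation}
Up to conventions, this is the leading term of Ref.~\cite{Zhu}, where the four-velocities of the Earth and the pulsar have no spatial part. The vector field does produce $\Phi\sim G\rho/(m^2v^2)$ \cite{Zhu,DW}, so $z_{\rm fixed}$ is of order $1/v$.

Observers at fixed coordinates are not in free fall in this gauge. The Earth and the pulsar obey $\dot{\bm u}=-\nabla\Phi$, and so oscillate with velocity $\bm u=\bm V\Phi$. This adds the Doppler shift $\hat n\cdot(\bm u_{\rm pulsar}-\bm u_{\rm Earth})=-\beta\,\Delta\Phi$. The total is
\begin{equation}
\frac{\beta}{1+\beta}\,\Delta\Phi-\beta\,\Delta\Phi=-\frac{\beta^2}{1+\beta}\,\Delta\Phi~.
\end{equation}
This is exactly the $h_{00}$ term of Eq.~(\ref{zinv}), and it is of order $v^0$. The enhanced terms cancel for each pair of modes. They are therefore absent from both the deterministic and the stochastic signal.

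\end{document}
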